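# Limit of timing error suppression in short overdamped Josephson junctions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the switching time of an overdamped Josephson junction driven by a current of arbitrary shape with a prescribed upper limit. For any noise intensity and any initial state, we prove that the variance of the switching time is at least an explicit increasing function of its mean. The bound is asymptotically sharp at weak noise. If the phase starts at the bottom of its well, a current step minimizes the jitter up to an explicit, exponentially small term. Below a threshold noise intensity the step is the unique exact minimizer of both delay and jitter. If the junction has first thermalized in its well, the two optima separate, and we find the least possible weak-noise jitter.

---

Rapid single flux quantum (RSFQ) logic encodes data in the arrival of voltage pulses within clock windows [1]. Each pulse comes from the switching of a damped Josephson junction, and thermal noise makes the moment of switching random. The resulting jitter accumulates along a circuit and limits its clock frequency [2]. It is therefore important to know how far the jitter can be reduced by shaping the drive, and whether this costs speed.

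Pankratov and Spagnolo [3] calculated the mean switching time (MST) and its standard deviation (SD) for a drive with sharp fronts. For a sinusoidal drive they found numerically that the two quantities have minima at nearby frequencies, where the SD approaches its sharp-front value. They concluded that optimizing the speed also minimizes timing errors. Gordeeva and Pankratov [4] found similar minima, somewhat shifted from each other, for driving by single flux quantum pulses. The benefit of sharp pulses was reported in Ref. [5], and an approximate relation between jitter and delay was proposed in Ref. [6]. In other settings, first-passage moments have been calculated for weak driving [7], and timing variance has been minimized at fixed mean in models of gene expression [8]. That the largest drive gives the earliest passage follows from the comparison theorem for diffusions [9], which says nothing about the variance. To our knowledge, it has remained open whether the sharp-front jitter is a true limit.

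In this letter we treat all waveforms at once. We prove a bound relating jitter to delay at arbitrary noise intensity, derive from it an exact form of the principle proposed in Ref. [3], and identify a situation in which that principle fails. With time measured in units of the inverse characteristic frequency, the phase obeys

$$
d\varphi=[i(t)-\sin\varphi]\,dt+\sqrt{2\gamma}\,dW. \tag{1}
$$

Here $i$ is the current in units of the critical current $I_c$, $\gamma$ is the thermal energy in units of $\hbar I_c/2e$, and $W$ is a Wiener process. A *waveform* is any deterministic, measurable, locally bounded function with $i(t)\le i_m$, where $i_m>1$ is fixed. Waveforms that agree almost everywhere are identified. The initial phase lies below $\pi$ and is independent of $W$.

The switching time $T$ is the first time at which $\varphi=\pi$. We write $\tau=\langle T\rangle$ and $\sigma^2=\operatorname{Var}T$, and consider waveforms with $\tau<\infty$. References [3,4] use the same threshold, but define the moments through the probability of finding the phase in $(-\pi,\pi)$. That probability counts recrossings and need not decrease in time for a general waveform. All results below concern the first-passage time.

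We begin with the current step $i(t)\equiv i_m$. Besides its force $b(x)=i_m-\sin x$, we introduce a reference force

$$
B(x)=\begin{cases} i_m-x, & x<0,\\ i_m-\sin x, & 0\le x\le\pi,\end{cases} \tag{2}
$$

which is convex. With $\beta=i_m-1$ we have $B\ge b\ge\beta$. For $c=b$ or $B$, let

$$
(K_cf)(x)=\frac1\gamma\int_{-\infty}^x f(z)\exp\Big[-\frac1\gamma\int_z^x c(u)\,du\Big]dz .
$$

This is the only solution of $\gamma g'+cg=f$ with at most polynomial growth at $-\infty$. The classical quadratures [10] for the mean and variance of the passage time from $y$ to $\pi$ are

$$
m_c(y)=\int_y^\pi p_c\,dx,\quad v_c(y)=\int_y^\pi r_c\,dx,\qquad
p_c=K_c1,\quad r_c=2\gamma K_c(p_c^2). \tag{3}
$$

They give $0<p_c\le1/\beta$ and $0<r_c\le2\gamma/\beta^3$, as well as $p_b\ge1/(i_m+1)$ and $r_b\ge2\gamma/(i_m+1)^3$. Substituting $z=x-\gamma\zeta$ yields, uniformly in $x$,

$$
p_c=1/c+O(\gamma),\qquad r_c=2\gamma/c^3+O(\gamma^2). \tag{4}
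$$

For $c=b$ these expansions may be differentiated in $x$.

As $x\to-\infty$, $p_B\sim1/|x|$ and $r_B=O(|x|^{-3})$. Therefore the relation

$$
\Sigma\big(m_B(y)\big)=v_B(y),\qquad y<\pi, \tag{5}
$$

defines a bounded, strictly increasing function $\Sigma$ on $(0,\infty)$.

The moments for the two forces are very close. Put $\ell=\gamma/i_m$ and $\Delta(y)=i_my-1+\cos y$. For $0\le y<\pi$ and all $\gamma>0$,

$$
\begin{aligned}
0\le m_b(y)-m_B(y)&\le \frac{\ell^4}{\beta^2}\,e^{-\Delta(y)/\gamma},\\
0\le v_b(y)-v_B(y)&\le\varepsilon(y)\equiv\frac{\ell^4}{\beta^3}\Big(4\pi+\frac{18\gamma}{\beta}\Big)e^{-\Delta(y)/\gamma}.
\end{aligned} \tag{6}
$$

To see this, note that $\delta p=p_b-p_B$ and $\delta r=r_b-r_B$ satisfy

$$
\delta p=K_B[(B-b)p_b],\qquad
\delta r=K_B[(B-b)r_b+2\gamma(p_b+p_B)\delta p],
$$

so both are nonnegative. For $x\le0$ we have $B-b\le|x|^3/6$ and $B\ge i_m$. Hence, for $z\ge0$,

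$$
\delta p(-z)\le\frac1{6\gamma\beta}\int_0^\infty(z+z')^3e^{-z'/\ell}dz'.
$$

It follows that

$$
\delta p(0)\le\frac{\ell^4}{\gamma\beta},\qquad
\delta r(0)\le\frac{2\ell^4}{\beta^3}+\frac{16\ell^4}{i_m\beta^2}\le\frac{18\ell^4}{\beta^3}.
$$

On $[0,\pi]$ the forces coincide, so $\delta p=\delta p(0)e^{-\Delta/\gamma}$ and $\delta r\le[\delta r(0)+4\pi\delta p(0)/\beta]e^{-\Delta/\gamma}$. Integrating, with $\int_y^\pi e^{-\Delta/\gamma}dx\le(\gamma/\beta)e^{-\Delta(y)/\gamma}$, gives Eq. (6).

We now turn to an arbitrary waveform. Let $T_y$ be the passage time of the reference process, which starts at $y$ and moves under the force $B$ with the same noise intensity. Put $S(t)=P(T>t)$ and $S_y(t)=P(T_y>t)$. Our results rest on the following property.

**Crossing lemma.** *For any waveform, any initial distribution, any $y<\pi$ and any $a\ge0$,*

$$
S(t+a)>S_y(t)\quad\Longrightarrow\quad S(t'+a)\ge S_y(t')\ \text{ for all } t'>t. \tag{7}
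$$

The proof compares one distribution function with translates of another. This idea comes from the steepness argument for travelling fronts [11], and it uses the fact that diffusion creates no new sign changes [12]. Here the force breaks translation invariance, and the two processes have different drifts. We show that the comparison survives for translations in one direction.

It suffices to take $a=0$ while allowing the initial distribution to have mass less than one, since the junction can be restarted at time $a$. Write its drift as $B(x)-d(t,x)$, where

$$
d(t,x)=i_m-i(t)+B(x)-b(x).
$$

The function $d$ is nonnegative and nonincreasing in $x$. Beyond $\pi$, continue $B$ along its tangent and keep $d$ constant in $x$. This does not affect the passage times.

Discretize time with a step $h<1$. Each step consists of three operations. First, the junction and the reference process are moved by the respective increasing bijections

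$$
\Phi(x)=x+hB(x)-\int_{nh}^{(n+1)h}d(t,x)\,dt,\qquad \Psi(x)=x+hB(x).
$$

Second, a Gaussian variable of variance $2\gamma h$ is added. Third, all mass above $\pi$ is removed.

Let $F(x)$ and $G(x)$ be the surviving masses in $(-\infty,x]$ for the junction and the reference process, and put $D_\lambda(x)=F(x+\lambda)-G(x)$. We claim that at every stage, for every $\lambda\ge0$,

$$
D_\lambda(z)<0\quad\Longrightarrow\quad D_\lambda(z')\le0\ \text{ for all } z'>z. \tag{8}
$$

This holds initially because $G$ is a unit step. We check the three operations, marking the new functions by a tilde.

(i) *Drift.* Here $\tilde F=F\circ\Phi^{-1}$ and $\tilde G=G\circ\Psi^{-1}$. Suppose $\tilde D_\lambda(z)<0$ and $z'>z$. Set

$$
u=\Psi^{-1}(z),\qquad u'=\Psi^{-1}(z'),\qquad \alpha=\Phi^{-1}(z+\lambda)-u .
$$

Since $\Phi\le\Psi$, we have $\alpha\ge0$. Also $D_\alpha(u)<0$, and therefore $D_\alpha(u')\le0$. The function $\Phi(x+\alpha)-\Psi(x)$ is nondecreasing, because $B$ is convex and $d$ is nonincreasing. It equals $\lambda$ at $x=u$, so $\Phi(u'+\alpha)\ge z'+\lambda$. Thus

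$$
\tilde F(z'+\lambda)\le F(u'+\alpha)\le G(u')=\tilde G(z').
$$

(ii) *Noise.* Here $\tilde D_\lambda$ is the convolution of $D_\lambda$ with a Gaussian density $g$. If $D_\lambda$ has one sign, so does $\tilde D_\lambda$. Otherwise $D_\lambda\ge0$ to the left of some point $z_0$ and $D_\lambda\le0$ to its right. Then in

$$
\frac{\tilde D_\lambda(x)}{g(x-z_0)}=\int D_\lambda(u)\exp\frac{(u-z_0)(2x-u-z_0)}{4\gamma h}\,du
$$

the integrand is nonincreasing in $x$ for every $u$. This gives Eq. (8).

(iii) *Removal.* Here $\tilde F(x)=F(x\wedge\pi)$ and $\tilde G(x)=G(x\wedge\pi)$, where $\wedge$ denotes the minimum. Suppose $\tilde D_\lambda(z)<0$ and $z'>z$. If $z+\lambda\ge\pi$, then $\tilde F(z'+\lambda)=\tilde F(z+\lambda)<\tilde G(z)\le\tilde G(z')$. Otherwise $D_\lambda(z)<0$ and $z''=z'\wedge\pi>z$, so $\tilde F(z'+\lambda)\le F(z''+\lambda)\le G(z'')=\tilde G(z')$.

This proves Eq. (8). Suppose now that $F(\pi)>G(\pi)$ after some complete step. Equation (8) with $\lambda=0$ forces $F\ge G$ everywhere. All three operations preserve this inequality, the first because $\Phi\le\Psi$. Thus Eq. (7) holds in discrete time.

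The drifts are Lipschitz in $x$ and the noise is additive. By Gronwall's inequality, the discrete paths converge to the continuous ones almost surely, uniformly on bounded intervals, as $h\to0$. A diffusion that reaches $\pi$ exceeds it immediately, so the passage times converge as well. The survival probabilities therefore converge at their continuity points. Right continuity extends Eq. (7) to all times, and the lemma is proved.

**Result 1.** *For every $\gamma>0$, every initial distribution and every waveform,*

$$
\sigma^2\ge\Sigma(\tau). \tag{9}
$$

Indeed, choose $y$ so that $m_B(y)=\tau$. Then $\int_0^\infty(S-S_y)\,dt=0$. By the lemma, either $S=S_y$, or there is a finite $t_c$ with $S\le S_y$ before $t_c$ and $S\ge S_y$ after it. As in the cut criterion of Karlin and Novikoff [13],

$$
\sigma^2-v_B(y)=2\int_0^\infty(t-t_c)\,[S(t)-S_y(t)]\,dt\ge0,
$$

which is Eq. (9).

Since $\Sigma$ increases, any additional delay raises the lower limit on the jitter. For the drive $i_0+A\sin\omega t$ of Ref. [3], take $i_m=i_0+A$. The curve $\sigma^2(\omega)$ then lies above $\Sigma(\tau(\omega))$, whose minimum is exactly at the frequency of least MST. The minima of $\sigma$ and $\tau$ themselves need not coincide within such a restricted family.

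Next let the phase start at the bottom of the well, $\varphi_0=\arcsin i_0$ with $0<i_0<1$, as in Ref. [3]. Denote the switching time for the step by $T_{\rm st}$, so that $\tau_{\rm st}=m_b(\varphi_0)$ and $\sigma_{\rm st}^2=v_b(\varphi_0)$.

**Result 2.** *For every $\gamma>0$ and every waveform, $\tau\ge\tau_{\rm st}$ and*

$$
\sigma^2\ge\Sigma(\tau_{\rm st})\ge\sigma_{\rm st}^2-\varepsilon(\varphi_0). \tag{10}
$$

*If the waveform misses a given clock window with probability $P_e$, then the step misses a suitably placed window of the same width with probability at most*

$$
P_e+\frac{i_m}{\beta}\,e^{-\Delta(\varphi_0)/\gamma}. \tag{11}
$$

The correction in Eq. (10) is very small in practice. For $i_0=0.5$ and $i_m=1.5$, the parameters of Fig. 1 in Ref. [3], one has $\Delta(\varphi_0)\approx0.651$. Equation (6) then gives $\varepsilon<2\times10^{-3}$ at $\gamma=0.2$ and $\varepsilon<3\times10^{-20}$ at $\gamma=0.02$.

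To prove Result 2, drive all processes by the same noise. Comparison of the drifts [9] gives $T\ge T_{\rm st}\ge T_{\varphi_0}$. Equation (10) follows from Eqs. (6) and (9) and the monotonicity of $\Sigma$.

For the second assertion, let $Q$ and $Q_*$ be the quantile functions of $T$ and $T_{\varphi_0}$, so that $Q\ge Q_*$. We show that $Q-Q_*$ is nondecreasing, a relation known as the dispersive order [14]. If it were not, there would be $q<q'$ and $a>0$ with

$$
Q(q)-Q_*(q)>a>Q(q')-Q_*(q').
$$

At $t=Q_*(q)$ we would have $S(t+a)>S_{\varphi_0}(t)$. At the later time $t'=Q(q')-a$ we would have $S(t'+a)<S_{\varphi_0}(t')$, contrary to Eq. (7).

Thus $Q_*$ varies no more than $Q$ on any interval. Any probability that $T$ places in a window is therefore also placed by $T_{\varphi_0}$ in some window of the same width. Finally, $T_{\rm st}=T_{\varphi_0}$ unless the phase reaches $0$ before $\pi$. Since $\beta\le\Delta'\le i_m$ on $[0,\pi]$, that event has probability

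$$
\frac{\int_{\varphi_0}^\pi e^{-\Delta/\gamma}dx}{\int_0^\pi e^{-\Delta/\gamma}dx}\le\frac{i_m}{\beta}e^{-\Delta(\varphi_0)/\gamma},
$$

which proves Eq. (11).

At small but finite noise intensity, the correction $\varepsilon$ can be removed altogether.

**Result 3.** *There is $\gamma_0(i_0,i_m)>0$ such that, for $0<\gamma<\gamma_0$, every waveform other than the step has both $\tau>\tau_{\rm st}$ and $\sigma>\sigma_{\rm st}$.*

In the proof we drop the index $b$ from $m,v,p,r$, which Eq. (3) defines on the whole line, and put $k(s)=i_m-i(s)\ge0$. Let $T^s$ be the switching time when the waveform is replaced by $i_m$ after time $s$. Then $T_{\rm st}=T^0\le T^s\le T$.

Write $\hat\varphi_s=\varphi(s\wedge T)$, and let $\chi_s$ be the indicator of $T>s$. Given the history up to $s$, the time $T^s$ has mean $Z_s=s\wedge T+m(\hat\varphi_s)$ and variance $v(\hat\varphi_s)$. Hence

$$
\langle T^s\rangle=\langle Z_s\rangle,\qquad \operatorname{Var}T^s=\operatorname{Var}Z_s+\langle v(\hat\varphi_s)\rangle. \tag{12}
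$$

For $s<T$, Itô's formula gives

$$
dZ=kp\,ds-\sqrt{2\gamma}\,p\,dW,\qquad dv=(kr-2\gamma p^2)\,ds-\sqrt{2\gamma}\,r\,dW,
$$

with all functions evaluated at $\hat\varphi_s$. Therefore

$$
\frac{d\langle T^s\rangle}{ds}=k\langle p\chi_s\rangle,\qquad
\frac{d\operatorname{Var}T^s}{ds}=k\,\Gamma(s),\qquad
\Gamma=\langle r\chi_s\rangle+2\operatorname{Cov}(Z_s,p\chi_s). \tag{13}
$$

The survival probability is always positive. The first identity thus shows that $\tau=\tau_{\rm st}$ only for the step.

Now suppose that $\sigma\le\sigma_{\rm st}$. We first show that the waveform must be close to the step. All error terms below are uniform over such waveforms.

Write $\tau=m_B(y)$, where $y\le\varphi_0$. Equations (6) and (9) give $\int_y^{\varphi_0}r_B\,dx\le\varepsilon(\varphi_0)=O(\gamma^4)$. By Eq. (4), $r_B/\gamma$ is bounded away from zero on $[0,\varphi_0]$ for small $\gamma$. Hence $\varphi_0-y=O(\gamma^3)$, and so $\tau-\tau_{\rm st}=O(\gamma^3)$.

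For the step, the equation for $Z$ gives

$$
\frac{T_{\rm st}-\tau_{\rm st}}{\sqrt{2\gamma}}=-\int_0^{T_{\rm st}}p\,dW .
$$

As $\gamma\to0$, the quadratic variation of this integral tends in probability to $\int_{\varphi_0}^\pi b^{-3}dx$. By the martingale central limit theorem, $P(T_{\rm st}>\tau)\to1/2$. For small $\gamma$ we thus have $\langle\chi_s\rangle\ge1/3$ for all $s\le\tau$, and Eq. (13) yields

$$
\int_0^\tau k\,ds\le3(i_m+1)(\tau-\tau_{\rm st})=O(\gamma^3).
$$

Let $x_s$ solve $\dot x=b(x)$ with $x_0=\varphi_0$. Gronwall's inequality now gives, uniformly on $[0,\tau]$ and in every $L^n$ norm,

$$
\varphi(s)=x_s+\sqrt\gamma\,\xi_s+O(\gamma),\qquad d\xi=-\xi\cos x_s\,ds+\sqrt2\,dW,\quad \xi_0=0. \tag{14}
$$

Solving the linear equation gives $\langle\xi_s^2\rangle=2b(x_s)^2\int_{\varphi_0}^{x_s}b^{-3}dx$. The stopped phase also satisfies $\hat\varphi_s-x_s=O(\sqrt\gamma)$. Indeed, $x_\tau=\pi+O(\gamma)$ by Eq. (4), so on the event $T\le s$ we have $-O(\gamma)\le\pi-x_s\le\varphi(T)-x_T$.

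Next we show that $\Gamma>0$ on $[0,\tau]$. If $T>s$, then $Z_s-\langle Z_s\rangle\ge m-\langle m\rangle$. If $T\le s$, then $m-\langle m\rangle\le0$. Multiplying by $p>0$, averaging, and expanding about $x_s$ with the help of Eq. (4), we obtain

$$
\operatorname{Cov}(Z_s,p\chi_s)\ge\operatorname{Cov}(m,p)=-\frac{\cos x_s}{b(x_s)^3}\operatorname{Var}\hat\varphi_s+O(\gamma^{3/2}).
$$

If $x_s\ge\pi/2$, the leading term is nonnegative, and

$$
\Gamma\ge\frac{2\gamma}{3(i_m+1)^3}-O(\gamma^{3/2}).
$$

If $x_s<\pi/2$, then $P(T\le s)$ is smaller than any power of $\gamma$, and

$$
\Gamma\ge\frac{2\gamma}{b(x_s)^3}\big[1-\langle\xi_s^2\rangle\cos x_s\big]-O(\gamma^{3/2}).
$$

The cosine decreases on $[\varphi_0,x_s]$, so

$$
\langle\xi_s^2\rangle\cos x_s\le2b(x_s)^2\int_{\varphi_0}^{x_s}\frac{\cos x}{b^3}\,dx=1-\frac{b(x_s)^2}{b(\varphi_0)^2}\le1-\frac{\beta^2}{i_m^2}.
$$

In both cases $\Gamma>0$ once $\gamma$ is below a threshold depending only on $i_0$ and $i_m$.

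Finally, $T^\tau=T$ when $T\le\tau$, and $\tau<T^\tau\le T$ otherwise. Consequently

$$
\sigma^2\ge\langle(T^\tau-\tau)^2\rangle=\sigma_{\rm st}^2+\int_0^\tau k\,\Gamma\,ds+(\tau-\langle T^\tau\rangle)^2.
$$

The assumption $\sigma\le\sigma_{\rm st}$ forces $k=0$ almost everywhere on $[0,\tau]$, and then $\tau=\langle T^\tau\rangle=\tau_{\rm st}$. The waveform is therefore the step, which proves Result 3.

We now show that Eq. (9) is also sharp at longer delays. By Eq. (4), $\Sigma/\gamma$ converges locally uniformly as $\gamma\to0$ to the function $\Sigma_0$ given by

$$
\tau=\int_y^\pi\frac{dx}{B},\qquad \Sigma_0=2\int_y^\pi\frac{dx}{B^3}. \tag{15}
$$

Consider a fixed waveform that equals $i_m$ after time $s$, and whose noiseless phase $x_t$ stays below $\pi$ on $[0,s]$. Linearizing about this phase as in Eq. (14), and using Eq. (12), gives

$$
\tau\to s+\int_{x_s}^\pi\frac{dx}{b},\qquad
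\frac{\sigma^2}{\gamma}\to\frac{\langle\xi_s^2\rangle}{b(x_s)^2}+2\int_{x_s}^\pi\frac{dx}{b^3}, \tag{16}
$$

where $d\langle\xi^2\rangle/dt=2-2\langle\xi^2\rangle\cos x_t$.

For $0\le y<\varphi_0$, precede the step by a negative pulse of area $\varphi_0-y$. As its duration tends to zero, $x_s\to y$ and $\langle\xi_s^2\rangle\to0$, so Eq. (16) becomes Eq. (15). For $y<0$, move the phase to $0$ in the same way, hold $i=0$ for the time $t_w=\ln(1-y/i_m)$, and then apply the step. Now $\langle\xi_s^2\rangle=1-e^{-2t_w}$, and the identities

$$
t_w=\int_y^0\frac{dx}{B},\qquad \frac{1-e^{-2t_w}}{i_m^2}=2\int_y^0\frac{dx}{B^3}
$$

again give Eq. (15). Thus $\gamma\Sigma_0(\tau)$ is the exact weak-noise infimum of the variance at every attainable delay.

The initial state matters for Result 3. Suppose that the junction must idle at the bias $i_0$ until a time $t_0$, so that it acquires a thermal spread before the drive can act. Define

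$$
\Theta(x)=\frac1{b(x)^2\cos x}+2\int_x^\pi\frac{du}{b(u)^3},\qquad
\Theta'(x)=\frac{\sin x}{b(x)^2\cos^2x}. \tag{17}
$$

**Result 4.** *In the limit $\gamma\to0$ followed by $t_0\to\infty$, the fastest waveform, a step at $t_0$, gives $\sigma^2/\gamma\to\Theta(\varphi_0)$. The infimum over all waveforms tends to the strictly smaller value $\Theta(0)$. It is approached by switching the bias off for a long time before the step.*

Indeed, idling gives $\langle\xi^2\rangle\to1/\cos\varphi_0$, and Eq. (16) yields $\Theta(\varphi_0)$. A further long interval at $i=0$ gives $x_s\to0$ and $\langle\xi_s^2\rangle\to1$, which yields $\Theta(0)$. No waveform does better. Every one has $\tau\ge t_0P(T>t_0)$, and this lower bound tends to $t_0$ as $\gamma\to0$. By Eq. (9), the lower limit of $\sigma^2/\gamma$ is at least $\Sigma_0(t_0)$, which tends to $\Sigma_0(\infty)=\Theta(0)$. Lastly, $\Theta(0)<\Theta(\varphi_0)$ by Eq. (17). The ratio $\Theta(\varphi_0)/\Theta(0)$ grows without bound as $i_0\to1$.

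Finally, the crossing lemma used only Lipschitz continuity, the convexity of $B$, and the sign and monotonicity of $d$. If the force at maximal drive is itself convex, Lipschitz and bounded below by a positive constant, it can serve as its own reference. For a point initial state the step is then exactly optimal at every noise intensity. This covers leaky and exponential integrate-and-fire neurons with a finite threshold and a suprathreshold maximal input.

In summary, we have proved that the jitter of an overdamped junction is bounded below by an explicit increasing function of its mean switching time, for all waveforms of given peak current and all noise intensities. For a phase starting at the bottom of the well, the approximate agreement of the two optima observed in Ref. [3] becomes exact when all waveforms are allowed and $\gamma<\gamma_0$. We have not estimated $\gamma_0$, and above it the optimality of the step is established only up to the term $\varepsilon$. For a thermalized junction, a slower drive can be more precise than the fastest one, down to the weak-noise limit $\sigma^2=\gamma\Theta(0)$.

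---

[1] K. K. Likharev and V. K. Semenov, IEEE Trans. Appl. Supercond. **1**, 3 (1991).

[2] A. V. Rylyakov and K. K. Likharev, IEEE Trans. Appl. Supercond. **9**, 3539 (1999).

[3] A. L. Pankratov and B. Spagnolo, Phys. Rev. Lett. **93**, 177001 (2004); arXiv:cond-mat/0409604.

[4] A. V. Gordeeva and A. L. Pankratov, Appl. Phys. Lett. **88**, 022505 (2006); arXiv:cond-mat/0509207.

[5] T. Filippov and M. Znosko, Supercond. Sci. Technol. **12**, 776 (1999).

[6] V. K. Semenov and A. Inamdar, IEEE Trans. Appl. Supercond. **15**, 435 (2005).

[7] B. Lindner, J. Stat. Phys. **117**, 703 (2004); arXiv:cond-mat/0312017.

[8] K. R. Ghusinga, J. J. Dennehy, and A. Singh, Proc. Natl. Acad. Sci. USA **114**, 693 (2017); S. Gupta, J. Varennes, H. C. Korswagen, and A. Mugler, arXiv:1711.07918.

[9] N. Ikeda and S. Watanabe, Osaka J. Math. **14**, 619 (1977); L. Sacerdote and C. E. Smith, Methodol. Comput. Appl. Probab. **6**, 323 (2004).

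[10] C. W. Gardiner, *Handbook of Stochastic Methods* (Springer, 1985); A. N. Malakhov and A. L. Pankratov, Adv. Chem. Phys. **121**, 357 (2002).

[11] A. Kolmogorov, I. Petrovskii, and N. Piskunov, Bull. Univ. Moscou, Sér. Int. A **1**, 1 (1937); M. Bramson, Mem. Amer. Math. Soc. **44**, No. 285 (1983).

[12] S. Karlin, *Total Positivity* (Stanford University Press, 1968); S. N. Evans and R. J. Williams, Trans. Amer. Math. Soc. **351**, 1377 (1999).

[13] S. Karlin and A. Novikoff, Pacific J. Math. **13**, 1251 (1963).

[14] M. Shaked and J. G. Shanthikumar, *Stochastic Orders* (Springer, 2007).
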